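\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Ob}{\breve O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Bc}{\mathrm{BC}}
\newcommand{\ov}{\overline}
\newcommand{\del}{\operatorname{\partial Orb}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

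\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title[A short proof of the AFL for Hecke operators]{A short proof of the Arithmetic Fundamental Lemma for the spherical Hecke algebra of $\U(1)\times\U(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Rapoport and Zhang that the Arithmetic Fundamental Lemma for $\U(1)\times\U(2)$ holds for all spherical Hecke functions. The intersection numbers are caught between two bounds which coincide. We use no quasi-canonical liftings, and we assume no case of the Arithmetic Fundamental Lemma or of the Kudla--Rapoport formula.
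\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arithmetic fundamental lemma (AFL) was proposed by W.~Zhang \cite{Zha12} as a local step towards the arithmetic Gan--Gross--Prasad conjecture. It expresses an intersection number on a unitary Rapoport--Zink space (RZ space) as the derivative of an orbital integral of the unit element of a Hecke algebra. It is now a theorem, cf.\ \cite{Zha21,MZ,ZZha}.

Let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, with $p$ odd, and let $q$ be the residue cardinality of $F_0$. Guided by Leslie's extension \cite{Les} of the Jacquet--Rallis fundamental lemma, Li, Rapoport and Zhang \cite{LRZ} introduced Hecke operators $\BT_\varphi$ on the product $\CN_{n,n+1}$ of two RZ spaces and conjectured that
\begin{equation}\label{AFL}
2\langle g\Delta,\BT_\varphi(\Delta)\rangle_{\CN_{n,n+1}}\cdot\log q=-\omega(\gamma)\del(\gamma,\varphi').
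\end{equation}
In this formula $\varphi'$ is any spherical Hecke function on $\GL_n(F)\times\GL_{n+1}(F)$, with base change $\varphi$, and $\Delta$ is the diagonal cycle. The elements $\gamma$ and $g$ are regular semi-simple and match, and $\omega$ is the transfer factor. Their main theorem is the following.

\begin{theorem}[{\cite[Thm.~1.0.1]{LRZ}}]\label{main}
Let $n=1$. Then \eqref{AFL} is true for every $\varphi'$ and every matching pair $\gamma,g$ of regular semi-simple elements.
\end{theorem}

Our purpose is to give a simpler proof. Let $f_m$ be the characteristic function of the set of matrices in the quasi-split group $\U(2)$ with entries in $\varpi^{-m}O_F$, where $\varpi$ is a uniformizer. These functions form a basis of the Hecke algebra. Put $I_m=\langle g\Delta,\BT_{f_m}(\Delta)\rangle$. A count of sublattices evaluates the RHS of \eqref{AFL}, and the theorem becomes the assertion that $I_m=\nu+m$, for an explicit invariant $\nu$ of $g$. This follows from two observations.
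\begin{itemize}
\item The effective divisors $\BT_{f_m}(\Delta)$ grow strictly with $m$, and all their components meet $g\Delta$, because the RZ space is local. Hence $I_m\geq I_0+m$.
\item The divisor $\BT_{f_m}(\Delta)$ is reduced and lies in a special cycle $\CZ(\varpi^mu)$. Hence $I_m$ is at most the length of $g\Delta\cap\CZ(\varpi^mu)$, with equality for $m=0$.
\end{itemize}
One coefficient of one power series shows that this length is $\nu+m$. So the two bounds agree.

We compare this with earlier work. In \cite[\S7.4]{LRZ} the Hecke translates of $\Delta$ are determined component by component. That argument uses the identification with Lubin--Tate space and its $\Gamma_0$-covering, Gross's quasi-canonical liftings \cite{Gr} and the isogenies between them, a recursion in the Hecke algebra, and the calculus of correspondences of \cite{LM}. It also uses two results of Kudla and Rapoport \cite{KR}: the decomposition of special divisors and the formula for their intersection numbers. None of these is needed here. Nor do we need the base change isomorphism for the symmetric space \cite{Les}, since we treat the homogeneous version directly. Later work on variants of the theorem rests on similar input: Chen's semi-Lie version \cite{Chen} uses the Gross--Keating formula, and Howard's arithmetic Siegel--Weil formula \cite{How} takes its intersection numbers from \cite{KR,LRZ}.

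Several of our ingredients are known. The base change identity and the integral in Lemmas \ref{BC} and \ref{count} appear in another form in \cite[\S7.1]{LRZ}, and the basis $f_m$ is also used in \cite{Chen}. Lemma \ref{Gross} amounts to Gross's theorem on endomorphisms of the canonical lifting \cite[Prop.~3.3]{Gr}. The description of an isogeny class by lattices is classical, comp.\ \cite[Ch.~5]{RZ}. Passing from an inclusion of divisors to an equality by comparing degrees is the pattern of \cite[Prop.~8.1]{KR} and \cite[Prop.~7.4.2]{LRZ}. What appears to be new is the pair of inequalities above, which makes any knowledge of the components unnecessary. We prove all the lemmas. Apart from generalities on $p$-divisible groups and Hecke algebras, we quote only the basic properties of RZ spaces listed in \S\ref{ss:RZ}.

The notation is fixed in \S2, and \S3 spells out the terms of \eqref{AFL} for $n=1$. We compute the analytic side in \S4 and the geometric side in \S5. In \S6 we deduce the theorem, together with the large kernel theorem of \cite{LRZ}.

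\section{Notations}

We write $a\mapsto\bar a$ for the conjugation of $F/F_0$ and fix a uniformizer $\varpi$ of $F_0$. Let $\Ob$ be the ring of integers of the completed maximal unramified extension $\breve F$ of $F$. Let $C$ be an algebraic closure of $\breve F$, with valuation $v$ normalized by $v(\varpi)=1$. For $a\in F^\times$ put $|a|_F=q^{-2v(a)}$ and $\eta(a)=(-1)^{v(a)}$. Haar measures give volume one to the standard maximal compact subgroups.

Let $W_0=F^2$, with the hermitian form of matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $K\subset\U(W_0)$ be the stabilizer of $\Xi=O_F^2$. An $O_F$-lattice $\Lambda\subset W_0$ has \emph{type $0$} if it is self-dual, and \emph{type $2$} if $\Lambda^\vee=\varpi^{-1}\Lambda$. Via $h\mapsto h\Xi$, we regard functions on $\U(W_0)/K$ as functions of self-dual lattices.

\section{The AFL in the case $n=1$}

In this section we specialize the definitions of \cite[\S\S3--6]{LRZ} to $n=1$.

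\subsection{Hecke algebras}
Let $\CH'$ and $\CH_K$ be the spherical Hecke algebras over $\BQ$ of $F^\times\times\GL_2(F)$ and of $\U(W_0)$. The compact group $\U(1)$ contributes nothing. In terms of the Satake isomorphisms
\[
\CH'\simeq\BQ[\xi_0^{\pm1}]\otimes\BQ[\xi_1^{\pm1},\xi_2^{\pm1}]^{S_2},\qquad \CH_K\simeq\BQ[\xi+\xi^{-1}],
\]
the base change map $\Bc\colon\CH'\to\CH_K$ is the substitution $(\xi_0,\xi_1,\xi_2)\mapsto(1,\xi,\xi^{-1})$. The algebra $\CH_K$ is the polynomial ring in the \emph{atomic function}
\begin{equation}\label{atomic}
\varphi_2(\Lambda)=\#\{\Lambda'\text{ of type }2\mid\Lambda'\subset\Xi\cap\Lambda\}.
\end{equation}

\subsection{RZ spaces and their Hecke operators}\label{ss:RZ}
Let $\CE$ be the Lubin--Tate formal $O_F$-module over $\Ob$ with
\[
[\varpi](T)=\varpi T+T^{q^2},
\]
and let $\ov\CE$ be $\CE$ with the conjugate $O_F$-action. Fix a principal polarization of $\CE$, and give $\CX=\CE\times\ov\CE$ the product polarization. Denote the reductions modulo $\varpi$ by $\BE$, $\ov\BE$ and $\BX$. The group law of $\CE$ is defined over $O_{F_0}$, and $\Pi(T)=T^q$ is an $O_F$-linear homomorphism $\ov\BE\to\BE$. The non-split hermitian plane is realized as
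\[
\BV=\Hom_{O_F}(\ov\BE,\BX)\otimes\BQ=F\Pi\oplus F,
\]
where $(\beta\Pi,\alpha)$ has norm $\alpha\bar\alpha-\varpi\beta\bar\beta$. The special vector is $u=(0,1)$.

For $t\in\{0,2\}$, the RZ space $\CN^{[t]}$ over $\Spf\Ob$ classifies formal $O_{F_0}$-modules $X$ of relative height $4$ with the following data: an $O_F$-action of signature $(1,1)$; a compatible polarization, with kernel $0$ if $t=0$ and $X[\varpi]$ if $t=2$; and a \emph{framing} $\rho_X$, i.e., an $O_F$-linear quasi-isogeny to $\BX$ modulo $\varpi$ which respects the polarizations. (For $t=2$ we have composed the framing of \cite{LRZ} with their fixed isogeny to $\BX$.) Let $\CN^{[0,2]}\subset\CN^{[0]}\times\CN^{[2]}$ be the locus of pairs $(X,Y)$ for which $\rho_X^{-1}\rho_Y$ lifts to an isogeny $Y\to X$, and let $\pi_0,\pi_2$ be its projections. We use the following standard facts.
\begin{enumerate}
\item[(a)] Each of $\CN^{[0]}$ and $\CN^{[2]}$ is isomorphic to $\Spf\Ob[[z]]$. For $t=0$ see \cite{VW}, \cite{Mih}, \cite[\S2]{LZ}; for $t=2$ divide the polarization by $\varpi$.
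\item[(b)] $\CN^{[0,2]}$ is regular of dimension $2$, and $\pi_0,\pi_2$ are proper, cf.\ \cite{RZ,Go}.
\item[(c)] A homomorphism of $p$-divisible groups has at most one lift along a nilpotent thickening (\emph{rigidity}), and the locus where a quasi-homomorphism is a homomorphism is closed, cf.\ \cite[Ch.~2, in particular Prop.~2.9]{RZ}.
\end{enumerate}
Thus all three spaces are formal spectra of regular local rings of dimension $2$. The proper maps $\pi_0,\pi_2$ are therefore finite, and hence flat.

The RZ space of rank one is $\Spf\Ob$, with universal object $\CE$. So $\CN_{1,2}$ equals $\CN:=\CN^{[0]}$, and $\Delta\subset\CN$ is the section defined by $\CX$. An element $g=(g_1,g_2)$ of $\U(u^\perp)\times\U(\BV)$ acts on $\CN$ by composing framings with $g_2$. For $x\in\BV$, the special cycle $\CZ(x)\subset\CN$ is the closed locus where $\rho_X^{-1}x$ lifts to a homomorphism $\ov\CE\to X$. We have $g\CZ(x)=\CZ(g_2x)$. Moreover $\CZ(u)=\Delta$, since a lift of the norm one vector $u$ splits off $\ov\CE$ as an orthogonal factor of $X$.

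The atomic Hecke operator, acting on K-groups with supports, is $\BT=\pi_{0*}\pi_2^*\pi_{2*}\pi_0^*$. The number $\Int(g,\varphi)=\langle g\Delta,\BT_\varphi(\Delta)\rangle$ is defined by linearity in $\varphi\in\CH_K$ from
\[
\Int(g,\varphi_2^k)=\chi\bigl(\CO_{g\Delta}\otimes^{\mathbb L}\BT^k\CO_\Delta\bigr),\qquad k\geq0.
\]

\subsection{Orbital integrals and matching}
For $\gamma=(\gamma_1,\gamma_2)\in F^\times\times\GL_2(F)$ write
\[
y=\diag(\gamma_1,1)^{-1}\gamma_2,\qquad y\bar y^{-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Then $\gamma$ is regular semi-simple if $bc\neq0$. In this case $\omega(\gamma)=\eta(b\det y)$, and $\del(\gamma,\varphi')$ is the derivative at $s=0$ of
\[
\Orb(\gamma,\varphi',s)=\int\varphi'\bigl(h_1^{-1}\gamma_1h',\ \diag(h_1,1)^{-1}\gamma_2h\bigr)\,|h_1|_F^s\,\eta(\det h)\,dh_1\,dh'\,dh,
\]
where $(h_1,h',h)$ runs over $F^\times\times F_0^\times\times\GL_2(F_0)$. The element $\gamma$ matches $g$ if the matrix of $g_1^{-1}g_2$ in the basis $(\Pi,0),u$ is conjugate to $y\bar y^{-1}$ under $\diag(F^\times,1)$.

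From now on we fix a matching regular semi-simple pair $\gamma,g$, and we write $g_2^{-1}u=(\beta\Pi,\alpha)$.

\begin{lemma}\label{nu}
The elements $a,d,\alpha$ are units, and there is an integer $\nu\geq1$ with
\[
v(bc)=2\nu-1,\qquad v(\beta)=\nu-1.
\]
\end{lemma}
\begin{proof}
Matching gives $d=(g_2u,u)=\bar\alpha$, so $d\bar d-\varpi\beta\bar\beta=1$. The product of $y\bar y^{-1}$ with its conjugate is $1$, so $a\bar a+b\bar c=1=d\bar d+c\bar b$. Hence $v(bc)=2v(\beta)+1$ is odd. Since non-zero norms have even valuation, the same equations force $v(a)=v(d)=0$ and $v(bc)>0$.
\end{proof}

\section{The analytic side}

\subsection{Base change}
For $m\geq0$, let $f_m$ be the characteristic function of $\U(W_0)\cap\varpi^{-m}\M_2(O_F)$, and let $f'_m$ be that of $\{h\in\M_2(O_F)\mid v(\det h)=m\}$. Put $f'_{-1}=0$. For $i,j\in\BZ$ define
\[
\varphi'_{i,j,m}(x_1,x_2)=\mathbf 1_{\varpi^iO_F^\times}(x_1)\cdot(f'_m+qf'_{m-1})(\varpi^{-j}x_2).
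\]

\begin{lemma}\label{BC}
The functions $\varphi'_{i,j,m}$ span $\CH'$, and $\Bc(\varphi'_{i,j,m})=f_m$.
\end{lemma}
\begin{proof}
The support of $f'_m$ is the union of the cosets of the matrices $\left(\begin{smallmatrix}\varpi^k&w\\0&\varpi^l\end{smallmatrix}\right)$ with $k,l\geq0$, $k+l=m$ and $w\in O_F/\varpi^kO_F$. For given $k$ there are $q^{2k}$ of them, and each contributes $q^{l-k}\xi_1^k\xi_2^l$ to the Satake transform. For $f_m$ the representatives are $\left(\begin{smallmatrix}\varpi^k&w\\0&\varpi^{-k}\end{smallmatrix}\right)$ with $|k|\leq m$ and $w=-\bar w\in\varpi^{-m}O_F$ taken modulo $\varpi^k$. For given $k$ there are $q^{m+k}$ of them, and each contributes $q^{-k}\xi^k$. Writing $s_m=\sum_{k=0}^m\xi_1^k\xi_2^{m-k}$ and $s_{-1}=0$, we get
\begin{equation}\label{Sat}
\Sat(\varphi'_{i,j,m})=q^m\xi_0^i(\xi_1\xi_2)^j(s_m+s_{m-1}),\qquad \Sat(f_m)=q^m\sum_{|k|\leq m}\xi^k.
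\end{equation}
Both assertions follow, as the $(\xi_1\xi_2)^js_m$ span the symmetric Laurent polynomials.
\end{proof}

\subsection{Derivative of orbital integrals}

\begin{lemma}\label{count}
For $x\in\GL_2(F)$,
\[
\int_{\GL_2(F_0)}(f'_m+qf'_{m-1})(xh)\,\eta(\det h)\,dh=
\begin{cases}(-1)^m\eta(\det x),&\varpi^mx\bar x^{-1}\in\M_2(O_F),\\0,&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The matrix $x\bar x^{-1}$ has unit determinant, so its elementary divisors are $\varpi^{\ell},\varpi^{-\ell}$ for some $\ell\geq0$. The condition in the lemma says that $\ell\leq m$. Put $\Lambda=x^{-1}O_F^2$. Then $\Lambda\cap\bar\Lambda$ has colength $\ell$ in $\Lambda$ and, $F/F_0$ being unramified, is spanned by $\Lambda\cap F_0^2$. Hence $f'_m(xh)=1$ exactly when $hO_{F_0}^2$ is a sublattice of colength $m-\ell$ in $\Lambda\cap F_0^2$. There are $\sum_{k=0}^{m-\ell}q^k$ such sublattices, and for each of them $\eta(\det h)=(-1)^m\eta(\det x)$. The integral is therefore this sign multiplied by
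\[
\sum_{k=0}^{m-\ell}q^k-q\sum_{k=0}^{m-\ell-1}q^k,
\]
which is $1$ if $\ell\leq m$ and $0$ otherwise.
\end{proof}

\begin{proposition}\label{analytic}
We have $-\omega(\gamma)\del(\gamma,\varphi'_{i,j,m})=2(\nu+m)\log q$.
\end{proposition}
\begin{proof}
The integral over $h'$ is $1$, and the substitution $h\mapsto\varpi^jh$ removes $j$. For $h_1\in\gamma_1\varpi^kO_F^\times$, the integral over $h$ is given by Lemma \ref{count} with
\[
x=\diag(\varpi^{-k},1)\,y,\qquad x\bar x^{-1}=\begin{pmatrix}a&\varpi^{-k}b\\\varpi^kc&d\end{pmatrix}.
\]
Since $a$ and $d$ are units, we obtain
\[
\omega(\gamma)\Orb(\gamma,\varphi'_{i,j,m},s)=|\gamma_1|_F^s\sum_{k=-m-v(c)}^{m+v(b)}(-1)^{m+v(b)-k}q^{-2ks}.
\]
By Lemma \ref{nu} the sum has $2(\nu+m)$ terms. They form $\nu+m$ differences $q^{-2ks}-q^{-2(k-1)s}$, each with value $0$ and derivative $-2\log q$ at $s=0$.
\end{proof}

\section{The geometric side}

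\subsection{The canonical lifting}

\begin{lemma}\label{Gross}
For $m\geq0$ we have $g\Delta\cap\CZ(\varpi^mu)\simeq\Spec\Ob/\varpi^{\nu+m}$.
\end{lemma}
\begin{proof}
After translation by $g^{-1}$, this is the locus in $\Delta=\Spf\Ob$ where $\varpi^m(\beta\Pi,\alpha)$ lifts to a homomorphism $\ov\CE\to\CE\times\ov\CE$. Elements of $O_F$ always lift. By Lemma \ref{nu}, it is enough to show for $j\geq0$ that $\varpi^j\Pi$ lifts modulo $\varpi^{j+1}$ but not modulo $\varpi^{j+2}$.

As in Drinfeld's proof of rigidity, applying $[\varpi]$ turns a congruence of power series modulo $\varpi^i$, $i\geq1$, into one modulo $\varpi^{i+1}$. Apply $[\varpi^j]$ to the congruences modulo $\varpi$ which say that $T^q$ is a homomorphism. We find that
\[
\psi(T)=[\varpi^j](T^q)=\varpi^jT^q+\cdots
\]
is a homomorphism modulo $\varpi^{j+1}$, and it lifts $\varpi^j\Pi$.

Suppose that $\psi'$ is a lift modulo $\varpi^{j+2}$, and let $e$ be its coefficient of $T^q$. By rigidity $\psi'\equiv\psi$ modulo $\varpi^{j+1}$, so $v(e)=j$. The coefficient of $T^q$ in $\psi'\circ[\varpi]=[\varpi]\circ\psi'$ gives $e\varpi^q\equiv e\varpi$ modulo $\varpi^{j+2}$. This is impossible, because $e(\varpi-\varpi^q)$ has valuation $j+1$.
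\end{proof}

\subsection{The Hecke orbit of $\Delta$}
By a \emph{point} of an RZ space we now mean a point with values in $O_L$, for a finite extension $L\subset C$ of $\breve F$ which we enlarge at will. A point of $\CN=\Spf\Ob[[z]]$ is identified with its coordinate, an element of $C$ of positive valuation. The section $g\Delta$ is a point $z_g\in\varpi\Ob$.

The polarization makes the Tate module of $\CX$ a self-dual hermitian $O_F$-lattice of rank $2$, the form being well defined up to a unit. We identify it with $\Xi\subset W_0$. Over $O_L$, finite subgroups of the generic fiber extend uniquely to finite flat subgroups, by schematic closure. Hence the $O_F$-lattices $\Lambda\subset W_0$ correspond bijectively to the isomorphism classes of $O_F$-linear quasi-isogenies $\rho_\Lambda\colon X_\Lambda\to\CX$, and $\rho_\Lambda^{-1}\rho_{\Lambda'}$ is an isogeny exactly when $\Lambda'\subset\Lambda$. The conditions on the Lie algebra of $X_\Lambda$ can be checked after inverting $\varpi$, so they are inherited from $\CX$. The pulled-back quasi-polarization identifies the Tate module of the dual of $X_\Lambda$ with $\Lambda^\vee$. Thus $X_\Lambda$, framed by $\rho_\Lambda$, is a point of $\CN^{[t]}$ exactly when $\Lambda$ has type $t$. We call this point $z_\Lambda$. For example, $z_\Xi$ is the section $\Delta$.

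\begin{lemma}\label{orbit}
Let $\Lambda$ be a lattice of type $t$.
\begin{enumerate}
\item[(i)] The point $z_\Lambda$ determines $\Lambda$.
\item[(ii)] If $t=0$ and $\varpi^m\Xi\subset\Lambda$, then $z_\Lambda$ lies on $\CZ(\varpi^mu)$.
\item[(iii)] The fiber of $\pi_t$ over $z_\Lambda$ becomes reduced over $C$. Its points are the pairs $(z_{\Lambda_0},z_{\Lambda_2})$, where $\Lambda_0\supset\Lambda_2$ have types $0$ and $2$, and $\Lambda_t=\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By rigidity, an isomorphism $X_{\Lambda'}\to X_\Lambda$ compatible with the framings equals $\rho_\Lambda^{-1}\rho_{\Lambda'}$. Then $\Lambda'=\Lambda$.

(ii) Restrict the isogeny $\varpi^m\rho_\Lambda^{-1}\colon\CX\to X_\Lambda$ to the factor $\ov\CE$.

(iii) Over $\CN^{[0,2]}$ the kernel of $Y\to X$ is killed by $\varpi$, so there is an isogeny $X\to Y$ such that both composites are $\varpi$. A pair in the fiber is determined by the kernel of the isogeny with source $X_\Lambda$. So the fiber, which is finite over $O_L$, is a closed subscheme of the scheme of finite locally free subgroups of $X_\Lambda[\varpi]$. The latter scheme is \'etale over $L$, because $X_\Lambda[\varpi]$ is. This gives reducedness. At a point of the fiber, both $X$ and $Y$ are quasi-isogenous to $\CX$, compatibly with the framings and hence, by rigidity, with the actions and polarizations. The bijection above now gives the list of points.
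\end{proof}

For self-dual $\Lambda$ we have $z_\Lambda\neq z_g$. Indeed, $z_\Lambda$ lies on some $\CZ(\varpi^mu)$ by (ii), while $z_g$ lies on none by Lemma \ref{Gross}.

\begin{proposition}\label{sum}
For all $\varphi\in\CH_K$,
\[
\Int(g,\varphi)=\sum_{\Lambda\text{ self-dual}}\varphi(\Lambda)\,v(z_\Lambda-z_g).
\]
\end{proposition}
\begin{proof}
We may assume that $\varphi=\varphi_2^k$. Since $\pi_0,\pi_2$ are finite and flat, pull-back and push-forward along them are exact, and they preserve the modules which are finite free over $\Ob$. So $\BT^k\CO_\Delta$ is the class of such a module $M$.

After tensoring with $C$ over $\Ob$, a module of this kind has one-dimensional composition factors, each given by a point. Push-forward replaces a point by its image. Pull-back replaces it by the composition factors of its fiber, which are described by Lemma \ref{orbit}(iii). Starting from $z_\Xi$, we see that $M\otimes C$ has one factor $z_{\Lambda^{(k)}}$ for each chain
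\[
\Xi=\Lambda^{(0)}\supset\Lambda'^{(1)}\subset\Lambda^{(1)}\supset\cdots\supset\Lambda'^{(k)}\subset\Lambda^{(k)}
\]
of lattices of alternating types $0$ and $2$. By \eqref{atomic}, there are $\varphi_2^k(\Lambda)$ chains ending in $\Lambda$. Hence
\[
\det(z-z_g\mid M)=\prod_\Lambda(z_\Lambda-z_g)^{\varphi(\Lambda)}\neq0.
\]
Finally, $\CO_{g\Delta}\otimes^{\mathbb L}M$ is the complex $M\xrightarrow{z-z_g}M$, whose Euler characteristic is the valuation of this determinant.
\end{proof}

\subsection{Intersection numbers}

\begin{proposition}\label{geometric}
We have $\Int(g,f_m)=\nu+m$ for all $m\geq0$.
\end{proposition}
\begin{proof}
By duality, $f_m$ is the characteristic function of the finite set $B_m$ of self-dual lattices containing $\varpi^m\Xi$. Put
\[
P_m(z)=\prod_{\Lambda\in B_m}(z-z_\Lambda).
\]
The Galois group of $C/\breve F$ acts $O_F$-linearly on the Tate module $\Xi$ and preserves the form up to units. It therefore permutes $B_m$, compatibly with $\Lambda\mapsto z_\Lambda$. So $P_m$ is a distinguished polynomial in $\Ob[z]$. By Proposition \ref{sum},
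\[
I_m:=\Int(g,f_m)=\sum_{\Lambda\in B_m}v(z_\Lambda-z_g)=v(P_m(z_g))\in\BZ.
\]

\emph{Lower bound.} All terms of the sum are positive. We have $B_{m-1}\subsetneq B_m$ for $m\geq1$, as the lattice $\diag(\varpi^m,\varpi^{-m})\Xi$ shows. So the integers $I_m$ increase strictly. Since $\Delta=\CZ(u)$, Lemma \ref{Gross} gives $I_0=\nu$. Hence $I_m\geq\nu+m$.

\emph{Upper bound.} By Lemma \ref{Gross}, the ideal of $\CZ(\varpi^mu)$ in $\Ob[[z]]$ contains a series $Q$ with $v(Q(z_g))=\nu+m$. By Lemma \ref{orbit}(i) and (ii), the roots of $P_m$ are simple and are zeros of $Q$. Weierstrass division shows that $P_m$ divides $Q$ in $\Ob[[z]]$. Hence $I_m\leq\nu+m$.
\end{proof}

\begin{remark}
Since the bounds agree, $Q/P_m$ is a unit. Thus $P_m$ is an equation of $\CZ(\varpi^mu)$, and we recover $\BT_{f_m}(\Delta)=\CZ(\varpi^mu)$, cf.\ \cite[Prop.~7.4.2]{LRZ}. Also, $I_m-I_{m-1}=1$ shows that $P_m/P_{m-1}$ is an Eisenstein polynomial in $z-z_g$. So the decomposition of $\CZ(\varpi^mu)$ into $m+1$ regular components \cite[Prop.~8.1]{KR} is a consequence of the proof.
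\end{remark}

\section{Comparison}

\subsection{Proof of Theorem \ref{main}}
Both sides of \eqref{AFL} are linear in $\varphi'$. By Lemma \ref{BC} we may take $\varphi'=\varphi'_{i,j,m}$ and $\varphi=f_m$. Then both sides equal $2(\nu+m)\log q$, by Propositions \ref{analytic} and \ref{geometric}. \qed

\subsection{Base-point freeness}
The formula $\Int(g,f_m)=\nu+m$ also gives the second theorem of \cite{LRZ}. We now let $\gamma$ and $g$ vary over all matching regular semi-simple pairs.

\begin{corollary}[{\cite[Thm.~1.0.3]{LRZ}}]
The kernel of $\varphi\mapsto\Int(-,\varphi)$ generates the unit ideal of $\CH_K$, and the kernel of $\varphi'\mapsto\del(-,\varphi')$ generates the unit ideal of $\CH'$.
\end{corollary}
\begin{proof}
The second kernel is the inverse image of the first under the surjection $\Bc$, so it suffices to treat the first. It contains $f_{m+1}-2f_m+f_{m-1}$ for $m\geq1$. Modulo the ideal it generates, we therefore have $f_m\equiv1+m\epsilon$, where $\epsilon=f_1-1$. By \eqref{Sat}, $f_{m+1}=(f_1-q)f_m-q^2f_{m-1}$ for $m\geq1$, which becomes
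\[
(1+m\epsilon)(q^2+q-\epsilon)\equiv(q^2-1)\epsilon.
\]
The cases $m=1,2$ give $\epsilon(q^2+q-\epsilon)\equiv0$ and $\epsilon\equiv1+q^{-1}$. So the ideal contains a non-zero rational number.
\end{proof}

\end{document}
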